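\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}

\title{Log-concavity in the genus for triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of triangulations of a $p$-gon with a given number of triangles is log-concave in the genus, for every $p\geq 2$ and every size. For closed triangulations with $2n$ faces, which are counted by the Goulden--Jackson recurrence, we prove log-concavity in all genera once $n$ is large enough, and in all genera $g\geq\sqrt{n/2}$ for every $n$.

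The proofs express these numbers as limits of mixed volumes, with the handles and the vertices counting dimensions, and rely on the Alexandrov--Fenchel inequality. We also show that the map asymptotics constants $t_g$ are strictly log-concave.
\end{abstract}

\noindent{\bf Keywords:} maps, genus distribution, log-concavity, mixed volumes, KdV equation

\section{Introduction}

A map is a connected multigraph drawn on a closed oriented surface so that it cuts the surface into disks. It is a triangulation if all these disks have three sides. Maps of a given size can have many genera, and it is natural to ask what shape the resulting distribution has.

Integrable hierarchies make this distribution easy to compute. Goulden and Jackson \cite{GJ} found a quadratic recurrence for triangulations, Carrell and Chapuy \cite{CC} found one for general maps, and Louf \cite{Louf} treated constellations and bipartite maps with prescribed degrees. The first of these recurrences is an ingredient in the work of Budzinski and Louf \cite{BL}, who count triangulations of genus proportional to their size up to a factor $e^{o(n)}$. The recurrences do not readily give inequalities between neighbouring genera, because they are sums of many terms with very different genus distributions.

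Such inequalities have a long history in topological graph theory. Gross, Robbins and Tucker \cite{GRT} proved that the number of one-vertex maps of given size is log-concave in the genus, and conjectured the same for the embeddings of any fixed graph. The conjecture was confirmed for a number of special families, often through real-rootedness \cite{Stahl}. It was disproved by Mohar \cite{Mohar}, and Chen and Yang \cite{CY} showed that it fails for cubic multigraphs. By duality, the genus distribution of triangulations is the average of the genus distributions of all connected cubic multigraphs of a given size (see \cite{Gao22}). So it is an average of sequences that need not be log-concave. Its generating polynomial is not real-rooted either (Corollary \ref{cor_roots}).

\medskip
\textbf{Contributions of this article:}
We show that log-concavity holds nevertheless. For triangulations of a polygon with at least two sides, we prove it in every size and every genus. For closed surfaces we prove it with at most finitely many exceptional sizes, and we give an explicit inequality valid in all sizes. To our knowledge, log-concavity in the genus was not known for any of the classical families of maps with unrestricted numbers of both vertices and faces.

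The method is convex geometry. We write the number of triangulations as an average of volumes over an infinite family of polytopes. An average of log-concave quantities is usually not log-concave. The main step is to realize the whole family as the faces of one convex body, so that the average becomes a mixed volume. We do this in two different ways, one for polygons and one for closed surfaces.

The use of the Alexandrov--Fenchel inequality in enumeration goes back to Stanley \cite{Stanley}. Our Steiner formula (Lemma \ref{lem_steiner}) combines a classical decomposition for anti-blocking bodies (see \cite{ASS}) with the Minkowski sum used by Fu and Wang \cite{FW} for conic intrinsic volumes. The enumerative input is the Witten--Kontsevich theorem \cite{Kon,Wit}.

\medskip
\textbf{Structure of the paper:}
Section \ref{sec_results} states the results. Section \ref{sec_master} contains the tools shared by all cases, namely an integral formula (Proposition \ref{prop_master}) and a supply of mixed volumes. Section \ref{sec_proofs} builds the convex bodies and proves the inequalities that hold in every size. Section \ref{sec_small} deals with closed triangulations of small genus, and Section \ref{sec_add} gives two consequences.

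\section{Definitions and main results}\label{sec_results}

\begin{defn}
Maps are considered up to orientation-preserving homeomorphism, and may have loops and multiple edges. Let $T(n,g)$ be the number of triangulations of genus $g$ with $2n$ faces, rooted at an oriented edge.

A \emph{triangulation of the $p$-gon} is a map with a distinguished face bounded by a simple cycle of length $p$, all other faces having degree $3$. It is rooted at an edge of this cycle. Let $T_p(n,g)$ be the number of those that have genus $g$ and $2n+p$ triangles.
\end{defn}

Throughout, $n\geq1$ and
\[d=n+1-2g .\]
By Euler's formula, $d$ is the number of vertices off the boundary in a triangulation counted by $T_p(n,g)$. We have $T_1(n,g)=T(n,g)$ (see Lemma \ref{lem_kon}), and these numbers are positive exactly when $g\geq 0$ and $d\geq0$. Log-concavity is therefore a statement about the range $g\geq1$, $d\geq2$. For example, $T(3,\cdot)=(336,664,105)$ and $T_2(3,\cdot)=(3168,9072,2310)$.

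\begin{thm}\label{thm_polygon}
For all $p\geq2$, $g\geq1$ and $d\geq 2$,
\[T_p(n,g)^2\geq\frac{2k+1}{2k-1}\,T_p(n,g-1)\,T_p(n,g+1),\qquad\text{where }k=\lceil d/2\rceil .\]
\end{thm}

\begin{thm}\label{thm_closed}
For all $g\geq1$ and $d\geq2$,
\[T(n,g-1)\,T(n,g+1)\leq\frac{g(2g+1)}{(g+1)(2g-1)}\cdot\frac{n+1-g}{n+2-g}\;T(n,g)^2 .\]
In particular, $T(n,g)^2\geq T(n,g-1)T(n,g+1)$ whenever $2g(g+1)\geq n+2$.
\end{thm}

\begin{thm}\label{thm_large}
There is an $n_0$ such that, for every $n\geq n_0$, the whole sequence $g\mapsto T(n,g)$ is log-concave.
\end{thm}

\begin{rem}
We do not compute $n_0$. So for closed surfaces, log-concavity remains unproved for the finitely many pairs with $n<n_0$ and $2g(g+1)<n+2$. For these, Theorem \ref{thm_closed} gives it up to the factor $1+\frac1{(g+1)(2g-1)}$. We also leave open the corresponding question for the families in \cite{CC,Louf}.
\end{rem}

\section{Triangulations and mixed volumes}\label{sec_master}

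\subsection{Intersection numbers}

Let $\langle\tau_{k_0}\cdots\tau_{k_d}\rangle_g$ be the intersection numbers of $\psi$-classes on $\overline{\mathcal M}_{g,d+1}$. Put
\[F_g(x_0,\dots,x_d)=\sum_{k_0,\dots,k_d}\langle\tau_{k_0}\cdots\tau_{k_d}\rangle_g\prod_i x_i^{k_i}.\]
This is a symmetric homogeneous polynomial of degree $3g+d-2$. We use the string and dilaton equations, and the following two facts from \cite{Kon,Wit}.

First, the generating function $u$ of the numbers $\langle\tau_0\tau_0\cdots\rangle_g$ satisfies the KdV equation
\begin{equation}\label{eq_kdv}
\partial_{t_1}u=u\,\partial_{t_0}u+\tfrac1{12}\partial_{t_0}^3u .
\end{equation}
Second, for $n=d+2g-1\geq1$,
\begin{equation}\label{eq_kon}
4^n\sum_{k_0,\dots,k_d}\langle\tau_{k_0}\cdots\tau_{k_d}\rangle_g\prod_{i}\frac{(2k_i-1)!!}{\lambda_i^{2k_i+1}}
=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{e}\frac2{\lambda_{e^+}+\lambda_{e^-}} .
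\end{equation}
Here $\Gamma$ runs over the cubic maps of genus $g$ with faces labelled $0,\dots,d$, which have $2n$ vertices, and $e^\pm$ are the faces on the two sides of the edge $e$.

\begin{lem}\label{lem_kon}
We have $T_1(n,g)=T(n,g)$. For all $p\geq1$,
\[T_p(n,g)=\frac{4^n2^p}{(p-1)!\,d!}\int_{\R_+^{d+1}}x_0^p\,F_g(x)\prod_{i=0}^d\frac{e^{-x_i/2}\,dx_i}{\sqrt{2\pi x_i}} .\]
\end{lem}

\begin{proof}
In the dual of a triangulation of the $p$-gon, the distinguished face becomes a vertex whose $p$ corners lie in $p$ distinct faces. Split this vertex into $p$ leaves. The $p$ faces merge into one, which we label $0$, and the genus is unchanged. This is a bijection onto maps with $p$ leaves, all in the same face, and all other vertices cubic.

Such a map is obtained uniquely from a cubic map $\Gamma$ with $2n$ vertices by planting binary trees along the edge sides that border face $0$. For $p=1$ this is just the choice of one edge side, so $T_1=T$.

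Give weight $y$ to leaves, and let $Y=y+Y^2$ be the series of planted binary trees. An edge with one side in face $0$ has weight $1/(1-Y)$, and an edge with two such sides has weight $1/(1-2Y)$. These are the edge weights in \eqref{eq_kon} for $\lambda_0=1-2Y=\sqrt{1-4y}$ and $\lambda_1=\dots=\lambda_d=1$. So $d!\,T_p(n,g)/p$ is the coefficient of $y^p$ in \eqref{eq_kon}. We conclude with the identity
\[\frac{(2k-1)!!}{\lambda^{2k+1}}=\int_0^\infty x^ke^{-\lambda^2x/2}\frac{dx}{\sqrt{2\pi x}}.\qedhere\]
\end{proof}

\subsection{The master formula}

Let $S$ be a set with $d+1$ elements and let $x\in(0,\infty)^S$. Write $x_A=\sum_{i\in A}x_i$ and $L=x_S$. Define the polytope
\[Z(x)=\Big\{q\in\R^S:\ \sum_{i\in S}x_iq_i=0,\quad\sum_{i\in A}x_iq_i\leq\frac{x_A(L-x_A)}2\ \text{ for all }A\subset S\Big\}\]
and the function
\[\eta=\frac{L^3}{24}-\frac12\sum_{i\in S}x_iq_i^2 .\]
On $Z(x)$, let $dq$ be Lebesgue measure in the $d$ coordinates $q_i-q_j$, $i\neq j$. It does not depend on the choice of $j$.

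The next lemma is an integrated form of the recursion of Liu and Xu \cite{LX}. Other integral formulas for $F_g$ are given in \cite{Bur,Ok}.

\begin{lem}\label{lem_zono}
We have $\eta\geq0$ on $Z(x)$. If $d+2g\geq2$, then
\[L^2F_g(x)=\int_{Z(x)}\frac{\eta^g}{g!}\,dq .\]
\end{lem}

\begin{proof}
Let $G_g(x)=\sum\langle\tau_0^2\prod_{i\in S}\tau_{k_i}\rangle_g\prod_i x_i^{k_i}$, with $G_{-1}=0$. By the string equation, $G_g=L^2F_g$ when $d+2g\geq2$. We show that $G_g$ equals the integral for all $d,g\geq0$.

Differentiate \eqref{eq_kdv} with respect to the $t_{k_i}$, $i\in S$, at $t=0$. By the dilaton equation the left side gives $(d+2g+1)G_g$. On the right side we use the string equation, and the term containing $\langle\tau_0^3\rangle_0=1$ gives $G_g$. After symmetrizing the quadratic term,
\begin{equation}\label{eq_LX}
(d+2g)\,G_g(x)=\frac{L^3}{12}G_{g-1}(x)+\frac L2\sum_{A\sqcup B=S}\ \sum_{h=0}^gG_h(x|_A)\,G_{g-h}(x|_B).
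\end{equation}
The sum is over ordered pairs of non-empty sets. For $d=0$ we have $G_0=1$, so $G_g=(L^3/24)^g/g!$, as claimed.

Let $d\geq1$. Fix $A\sqcup B=S$, and let $\bar q_A,\bar q_B$ be the $x$-weighted means of $q$ on $A$ and $B$. We take as coordinates
\[q^A=q|_A-\bar q_A,\qquad q^B=q|_B-\bar q_B,\qquad \delta=\bar q_A-\bar q_B ,\]
so that $dq=dq^A\,dq^B\,d\delta$. The inequality indexed by $A$ reads $\delta\leq L/2$. When it is an equality, $\bar q_A=x_B/2$ and $\bar q_B=-x_A/2$.

In that case, the inequalities indexed by subsets of $A$ say that $q^A\in Z(x|_A)$, and those indexed by supersets of $A$ say that $q^B\in Z(x|_B)$. They imply all the others, because $A'\mapsto x_{A'}(L-x_{A'})$ is submodular. So the facet is $Z(x|_A)\times Z(x|_B)$. Since $L^3-3Lx_Ax_B=x_A^3+x_B^3$, on this facet $\eta$ is the sum of the functions $\eta$ of the two factors. As $\eta$ is concave, induction on $d$ gives $\eta\geq0$.

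Finally,
\[\operatorname{div}\Big(\frac{\eta^g}{g!}\,q\Big)=(d+2g)\frac{\eta^g}{g!}-\frac{L^3}{12}\frac{\eta^{g-1}}{(g-1)!},\]
with the last term absent for $g=0$. The flux of this field through the facet is $\frac L2\int\frac{\eta^g}{g!}\,dq^Adq^B$. By the divergence theorem the integrals satisfy \eqref{eq_LX}, which determines them.
\end{proof}

From now on $S=\{0,\dots,d\}$ and $L=1$. Let $\Sigma_d$ be the simplex of such $x$, with the measure $dx=dx_1\cdots dx_d$. For real $\gamma\geq0$ set
\begin{equation}\label{eq_J}
J_p(d,\gamma)=\frac1{d!}\int_{\Sigma_d}x_0^p\prod_{i=0}^dx_i^{-1/2}\int_{Z(x)}\eta^\gamma\,dq\,dx .
\end{equation}

\begin{prop}\label{prop_master}
With $c_p(n)=\dfrac{2^{7n/2+2p}\,\Gamma(3n/2+p)}{(p-1)!\sqrt{2\pi}}$, we have
\[T_p(n,g)=c_p(n)\,(2\pi)^{-d/2}\,\frac{J_p(d,g)}{g!}.\]
\end{prop}

\begin{proof}
In Lemma \ref{lem_kon}, the form $x_0^pF_g\prod_i x_i^{-1/2}dx_i$ is homogeneous of degree $3n/2+p$. Integrate out the sum of the $x_i$, and apply Lemma \ref{lem_zono}.
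\end{proof}

The factor $c_p(n)$ does not depend on $g$, and $(2\pi)^{-d/2}$ is geometric in $g$. Neither affects log-concavity.

We need a second description of $Z(x)$. For $k\in\R$ let
\[U(k)=\int_{-1/2}^{1/2}(q-k)_+\,dq=\max_{0\leq t\leq1}\Big(\frac{t(1-t)}2-kt\Big).\]

\begin{lem}\label{lem_order}
Let $x\in\Sigma_d$ and $\sum_i x_iq_i=0$. The following are equivalent:
\begin{itemize}
\item[(a)] $q\in Z(x)$;
\item[(b)] the inequalities defining $Z(x)$ hold for the sets $A=\{i:q_i>k\}$, $k\in\R$;
\item[(c)] $\sum_ix_i(q_i-k)_+\leq U(k)$ for all $k\in\R$.
\end{itemize}
They imply $|q_i|\leq1/2$ for all $i$.
\end{lem}

\begin{proof}
Clearly (a) implies (b). The sum in (c) is the maximum over $A$ of $\sum_{i\in A}x_iq_i-kx_A$, and this maximum is attained at $A=\{i:q_i>k\}$. So (b) implies (c). Given $A$, take $k=1/2-x_A$, for which the maximum defining $U(k)$ is attained at $t=x_A$. This shows that (c) implies (a). The last claim follows from the inequalities for $\{i\}$ and its complement.
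\end{proof}

\subsection{Cones and mixed volumes}

Let $E=E_0\oplus E_1\oplus\dots\oplus E_r$ be an orthogonal sum of Euclidean spaces of dimensions $e,N_1,\dots,N_r$. For $1\leq a\leq r$, let $C_a\subset E_a$ be a pointed polyhedral cone with non-empty interior. Put $C=E_0\times C_1\times\dots\times C_r$. Let $C^\circ$ be the polar cone and $\Pi$ the nearest-point projection on $C$.

We recall Moreau's decomposition: for every $z$, the vector $z-\Pi z$ is the projection of $z$ on $C^\circ$, and it is orthogonal to $\Pi z$. For a face $F$ of $C_a$, let $\alpha(F)$ be its external angle, that is, the fraction of $F^\perp$ occupied by its normal cone.

\begin{defn}
A compact convex set $K\subset C$ is \emph{adapted} if $\Pi(K+C^\circ)\subset K$. For $j=(j_1,\dots,j_r)$, with $|j|=\sum_a j_a$, put
\[W_K(j)=\sum_{F_1,\dots,F_r}\alpha(F_1)\cdots\alpha(F_r)\,\Vol_{e+|j|}\big(K\cap(E_0\times F_1\times\dots\times F_r)\big),\]
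where $F_a$ runs over the faces of $C_a$ of dimension $j_a$.
\end{defn}

If the $C_a$ are orthants, $K$ is adapted exactly when one stays in $K$ on decreasing their coordinates towards $0$. The orthant $\R_+^M$ has $\binom Mj\sim M^j/j!$ faces of dimension $j$, each with external angle $2^{j-M}$.

Let $B_a$ be the intersection of $C_a^\circ$ with the unit ball of $E_a$. Let $b_N$ be $N!$ times the volume of the unit ball of $\R^N$. We write $\mathsf V$ for mixed volumes, with multiplicities in brackets.

\begin{lem}\label{lem_steiner}
If $K$ is adapted, then
\[\mathsf V\big(K[e+|j|],B_1[N_1-j_1],\dots,B_r[N_r-j_r]\big)=\frac{(e+|j|)!}{(\dim E)!}\,W_K(j)\prod_{a=1}^r b_{N_a-j_a}.\]
\end{lem}

\begin{proof}
We claim that $z\in K+\sum_at_aB_a$ if and only if $\Pi z\in K$ and $\operatorname{dist}(z_a,C_a)\leq t_a$ for all $a$. The condition is sufficient by Moreau's decomposition. It is necessary because $K$ is adapted and contained in $C$.

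Now sort the points $z$ by the face of $C$ whose relative interior contains $\Pi z$. Each piece is the orthogonal product of a section of $K$ and of truncated normal cones. So $\Vol(K+\sum_at_aB_a)$ is the sum over $j$ of
\[W_K(j)\prod_a\frac{b_{N_a-j_a}\,t_a^{N_a-j_a}}{(N_a-j_a)!}.\]
Comparing with the expansion in mixed volumes gives the result.
\end{proof}

\begin{defn}
A positive array $V(j)$, $j\in\mathbb N^r$, is a \emph{volume array} if it is a pointwise limit of arrays
\[\gamma_0\gamma_1^{j_1}\cdots\gamma_r^{j_r}\,(e+|j|)!\,W_K(j).\]
Here the bodies $K$ are adapted, $e$ is fixed, all the $N_a$ tend to infinity, and the constants $\gamma_a>0$ may depend on $K$.
\end{defn}

Write $\mathbf e_a$ for the standard basis vectors of $\mathbb Z^r$.

\begin{prop}\label{prop_AF}
Let $V$ be a volume array and $a\neq b$. Whenever all indices are non-negative,
\begin{equation}\label{eq_AF}
V(j)^2\geq V(j+v)\,V(j-v)\qquad\text{for }v=\mathbf e_a\text{ and for }v=\mathbf e_a-\mathbf e_b .
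\end{equation}
Moreover, with $V_0=V(j)$, $V_a=V(j-\mathbf e_a)$, $V_{ab}=V(j-\mathbf e_a-\mathbf e_b)$ and so on,
\begin{equation}\label{eq_three}
(V_aV_b-V_0V_{ab})^2\leq(V_a^2-V_0V_{aa})(V_b^2-V_0V_{bb}).
\end{equation}
\end{prop}

\begin{proof}
For the mixed volumes of Lemma \ref{lem_steiner}, \eqref{eq_AF} is the Alexandrov--Fenchel inequality, and \eqref{eq_three} is its standard consequence for the three bodies $K,B_a,B_b$ \cite[\S7.3--7.4]{Sch}. Both inequalities are unaffected by geometric factors. They pass to the limit because $b_{N-1}b_{N+1}/b_N^2\to1$.
\end{proof}

\section{Proof of the main inequalities}\label{sec_proofs}

Raising the genus by one removes two vertices. In order to apply \eqref{eq_AF}, a handle must therefore take up as many dimensions as two vertices. For polygons, each pair of vertices will take one dimension. For closed surfaces, each handle will take two.

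\subsection{Triangulations of polygons}

Here we fix the $q_i$ and use the $x_i$ as coordinates. Let $\sigma$ be a positive measure on $[-\frac12,\frac12]$, and put
\[x_0(\sigma)=1-\int d\sigma,\qquad m(\sigma)=-\int q\,d\sigma .\]
Let $\K$ be the set of those $\sigma$ for which $x_0\geq0$ and
\begin{equation}\label{eq_K}
\int(q-k)_+\,d\sigma+(m-kx_0)_+\leq U(k)\qquad\text{for all }k\in\R .
\end{equation}
Taking $k=\pm\frac12$ shows that $|m|\leq x_0/2$ on $\K$. So the function
\[\eta(\sigma)=\frac1{24}-\frac12\int q^2d\sigma-\frac{m^2}{2x_0}\]
is continuous on $\K$, with the convention $0/0=0$.

\begin{lem}\label{lem_down}
The set $\K$ is convex, and $\eta$ is concave and non-negative on it. If $0\leq\sigma'\leq\sigma$ and $\sigma\in\K$, then $\sigma'\in\K$ and $\eta(\sigma')\geq\eta(\sigma)$.
\end{lem}

\begin{proof}
The functions $x_0$ and $m$ are affine in $\sigma$, and $m^2/x_0$ is convex in $(m,x_0)$. This gives convexity and concavity. Integrating \eqref{eq_K} over $k\in[-\frac12,\frac12]$ gives $\eta\geq0$.

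Let $\nu=\sigma-\sigma'$. Then $m(\sigma')=m+\int q\,d\nu$ and $x_0(\sigma')=x_0+\int d\nu$. Hence
\[\big(m(\sigma')-kx_0(\sigma')\big)_+\leq(m-kx_0)_++\int(q-k)_+d\nu,\qquad
\frac{m(\sigma')^2}{x_0(\sigma')}\leq\frac{m^2}{x_0}+\int q^2d\nu ,\]
the second by the Cauchy--Schwarz inequality. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_polygon}]
In \eqref{eq_J}, put $\sigma=\sum_{i\geq1}x_i\delta_{q_i}$, so that $q_0=m(\sigma)/x_0$. By Lemma \ref{lem_order}, $q\in Z(x)$ if and only if $\sigma\in\K$, and the two meanings of $\eta$ agree. Since $q_i-q_0=q_i+\sum_{j\geq1}x_jq_j/x_0$, we have $dq=x_0^{-1}dq_1\cdots dq_d$. Thus
\begin{equation}\label{eq_root}
J_p(d,g)=\frac1{d!}\int\mathbf 1_{\sigma\in\K}\;x_0^{p-3/2}\,\eta^g\prod_{i=1}^dx_i^{-1/2}\,dx_i\,dq_i ,
\end{equation}
where $x_i>0$ and $|q_i|\leq\frac12$.

Write $d=2w+\varepsilon$ with $\varepsilon\in\{0,1\}$, and group the first $2w$ indices in pairs. For each pair, substitute $(x,x')=(rc,\,r(1-c))$, so that
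\[\frac{dx\,dx'}{\sqrt{xx'}}=dr\,\frac{dc}{\sqrt{c(1-c)}} .\]
For the remaining index, if there is one, substitute $x=\xi^2$.

Let $\omega_1,\omega_2,\dots$ be independent copies of the random measure $c\,\delta_q+(1-c)\delta_{q'}$, where $c$ has the arcsine law and $q,q'$ are uniform on $[-\frac12,\frac12]$, all independent. Let $u_1,u_2,\dots$ be further independent uniform points of $[-\frac12,\frac12]$. Set
\[\sigma(r,\xi)=\sum_ir_i\,\omega_i+\sum_i\xi_i^2\,\delta_{u_i},\]
and for all integers $w,\varepsilon,g\geq0$ define
\[I(w,\varepsilon,g)=\E\int_{\R_+^w\times\R_+^\varepsilon}\mathbf 1_{\sigma(r,\xi)\in\K}\;x_0^{p-3/2}\,\eta^g\,dr\,d\xi .\]
Then $J_p(d,g)=\pi^w2^\varepsilon I(w,\varepsilon,g)/d!$.

Fix the $\omega_i$ and $u_i$. Let $K_M$ be the set of $(\zeta,r,\xi,y)\in\R^{2p-3}\times(\R_+^M)^3$ such that $\sigma=\sigma(r,\xi)$ lies in $\K$ and
\[0\leq\zeta_i\leq\sqrt{x_0(\sigma)},\qquad y_i\leq\eta(\sigma)\qquad\text{for all }i .\]
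This is where we use $p\geq2$. The measure $\sigma(r,\xi)$ is a convex and increasing function of $(r,\xi)$. By Lemma \ref{lem_down}, $K_M$ is therefore compact, convex, and adapted to the three orthants, with $e=2p-3$.

Integrating out $\zeta$ and $y$ gives
\[W_{K_M}(w,\varepsilon,g)=2^{w+\varepsilon+g-3M}\binom Mw\binom M\varepsilon\binom Mg\,I_M(w,\varepsilon,g).\]
Here $I_M$ is the average of the integral in the definition of $I$ over all choices of $w$ of the measures $\omega_1,\dots,\omega_M$ and $\varepsilon$ of the points $u_1,\dots,u_M$. It is a $U$-statistic with bounded kernel, so its variance is $O(1/M)$. Along a subsequence, $I_M\to I$ almost surely for all $(w,\varepsilon,g)$. Hence
\[\frac{(2p-3+w+\varepsilon+g)!}{w!\,\varepsilon!\,g!}\,I(w,\varepsilon,g)\]
is a volume array.

When $n$ is fixed, so are $\varepsilon$ and $w+g$. By \eqref{eq_AF} with $v=(1,0,-1)$, the sequence $I(w,\varepsilon,g)/(w!\,g!)$ is log-concave in $g$. By Proposition \ref{prop_master}, so is $R(d)\,T_p(n,g)$, where $R(d)=d!/\lfloor d/2\rfloor!$. Finally,
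\[\frac{R(d+2)\,R(d-2)}{R(d)^2}=\frac{2k+1}{2k-1}.\qedhere\]
\end{proof}

\subsection{Closed triangulations}

For $p=1$ the weight $x_0^{-1/2}$ in \eqref{eq_root} is not log-concave, and the construction above fails. We now fix the $x_i$ and use the $q_i$ as coordinates. The weight $\prod_i x_i^{-1/2}$ will come from external angles.

Write $J=J_1$. By symmetry, we may replace the factor $x_0$ in \eqref{eq_J} by $1/(d+1)$ and then sort the $q_i$. Thus $J(d,\gamma)=\int\eta^\gamma\,d\nu_d$, where
\[d\nu_d=\prod_{i=0}^dx_i^{-1/2}\,dq\,dx\qquad\text{on}\quad\{x\in\Sigma_d,\ q\in Z(x),\ q_0\geq\dots\geq q_d\}.\]

Let $E_1=\{q\in\R^N:\sum_iq_i=0\}$, with the norm $|q|^2=\frac1N\sum_iq_i^2$. Put $S_k(q)=\frac1N\sum_{i\leq k}q_i$, and define
\[C_1=\{q\in E_1:q_1\geq\dots\geq q_N\},\qquad
P=\Big\{q\in C_1:S_k(q)\leq\frac{k(N-k)}{2N^2}\text{ for all }k\Big\}.\]
On $P$, set $\eta(q)=\frac1{24}-\frac12|q|^2$.

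\begin{lem}\label{lem_chamber}
\begin{itemize}
\item[(a)] If $q\in C_1$, $b\in C_1^\circ$ and $q'=\Pi(q+b)$, then $|q'|\leq|q|$ and $S_k(q')\leq S_k(q)$ for all $k$.
\item[(b)] Let $h$ be a continuous function or, if $d\geq1$, the indicator of an interval. As $N\to\infty$,
\[N\sum_{\dim F=d}\alpha(F)\int_{P\cap F}h(\eta)\,d\Vol_d\ \longrightarrow\ \int h(\eta)\,d\nu_d ,\]
where $F$ runs over the faces of $C_1$.
\end{itemize}
\end{lem}

\begin{proof}
Summation by parts gives $\langle q,b\rangle=\sum_kS_k(b)(q_k-q_{k+1})$. So $C_1^\circ$ is the set of $b$ with $S_k(b)\leq0$ for all $k$.

(a) We have $|q'|=\operatorname{dist}(q+b,C_1^\circ)\leq|q|$. Write $q+b=q'+b'$ with $b'\in C_1^\circ$ orthogonal to $q'$. If $q'_k>q'_{k+1}$, or if $k\in\{0,N\}$, then $S_k(b')=0$, and so $S_k(q')=S_k(q)+S_k(b)\leq S_k(q)$. Between two consecutive such values of $k$, the sequence $S_k(q')$ is affine and $S_k(q)$ is concave. The inequality therefore holds for all $k$.

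(b) A face $F$ of dimension $d$ consists of the vectors that are constant on consecutive blocks of sizes $l_0,\dots,l_d$. Put $x_i=l_i/N$. By Lemma \ref{lem_order} and the concavity of $t(1-t)$, the set $P\cap F$ is the part of $Z(x)$ where $q$ is decreasing, and the two meanings of $\eta$ agree.

In the coordinates $v_i=q_i-q_0$, the squared norm is $\sum_ix_iv_i^2-(\sum_ix_iv_i)^2$. This form has determinant $\prod_{i=0}^dx_i$. Hence $d\Vol_d=\prod_i x_i^{1/2}\,dq$.

The normal cone of $F$ is the orthogonal product, over the blocks, of the cones of vectors in $\R^{l_i}$ with sum zero and non-positive partial sums. By the cycle lemma, the $l_i$ cyclic shifts of such a cone tile the hyperplane of sum zero. So $\alpha(F)=\prod_i1/l_i$.

The left side is therefore
\[N^{-d}\sum_{l_0+\dots+l_d=N}\ \prod_ix_i^{-1/2}\int_{Z(x)\cap\{q_0\geq\dots\geq q_d\}}h(\eta)\,dq .\]
The inner integral is bounded, and continuous in $x$ on the open simplex. The terms with $\min_i x_i\leq\epsilon$ contribute $O(\sqrt\epsilon)$ uniformly in $N$. So this Riemann sum converges to the stated limit.
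\end{proof}

\begin{prop}\label{prop_closed}
The arrays
\[V_1(d,g)=\frac{(d+g)!}{g!}\,J(d,g),\qquad
V_2(d,k)=\frac{\Gamma(d+\frac k2+1)\,\Gamma(\frac k2+1)}{k!}\,J\Big(d,\frac k2\Big)\]
are volume arrays. For $d\geq1$, the function $R\mapsto\nu_d\big(\eta\geq\frac1{24}-\frac{R^2}2\big)$ is log-concave on $(0,\infty)$.
\end{prop}

\begin{proof}
Take $C_2=\R_+^M$, and let $N,M\to\infty$. For $V_1$, take $e=0$ and
\[K=\{(q,y)\in P\times\R_+^M:\ y_i\leq\eta(q)\text{ for all }i\}.\]
For $V_2$, take $e=2$, and let $K$ be the set of $(a,z,q,y)$ with
\[a,z\geq0,\quad a+z\leq1,\quad q\in aP,\quad 0\leq y_i\leq\sqrt{z\cdot a\,\eta(q/a)} .\]
The function $a\,\eta(q/a)=\frac a{24}-\frac{|q|^2}{2a}$, extended by $0$ at $a=0$, is continuous, concave and non-negative on this range. The geometric mean of two such functions is concave. So both bodies are convex, and they are adapted by Lemma \ref{lem_chamber}(a).

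In the second body, the section by a face $F$ of $C_1$ of dimension $d$ and a face of $C_2$ of dimension $k$ has volume
\[\iint_{a+z\leq1}a^{d+k/2}z^{k/2}\,da\,dz\int_{P\cap F}\eta^{k/2}
=\frac{\Gamma(d+\frac k2+1)\,\Gamma(\frac k2+1)}{(d+k+2)!}\int_{P\cap F}\eta^{k/2}.\]
In the first body, the corresponding section has volume $\int_{P\cap F}\eta^k$. Lemma \ref{lem_chamber}(b) gives the two arrays.

For the last claim, the bodies $P_R=\{q\in P:|q|\leq R\}$ are adapted, and $P_{(R+R')/2}\supset(P_R+P_{R'})/2$. By the general Brunn--Minkowski theorem \cite[\S7.4]{Sch}, $\mathsf V(P_R[d],B_1[N-1-d])^{1/d}$ is concave in $R$. Now apply Lemmas \ref{lem_steiner} and \ref{lem_chamber}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_closed}]
By \eqref{eq_AF} with $v=(1,-1)$, the sequence $k\mapsto V_2(n+1-k,k)$ is log-concave. So is its subsequence with $k=2g$, which is
\[\frac{(n+1-g)!}{\binom{2g}g}\cdot\frac{J(d,g)}{g!}.\]
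By Proposition \ref{prop_master}, $(n+1-g)!\,T(n,g)/\binom{2g}g$ is log-concave in $g$. This is the stated inequality. Its constant is at most $1$ exactly when $n+2-g\leq g(2g+1)$.
\end{proof}

\section{Closed triangulations of small genus}\label{sec_small}

We now prove Theorem \ref{thm_large}. The pairs not covered by Theorem \ref{thm_closed} are those with $2g^2\leq d$. In this range we show that the array $V_1$ is much more curved in $g$ than in $d$, and then apply \eqref{eq_three}. Put
\[\mu(d,g)=\frac{J(d,g)}{g!},\qquad f(d,g)=\log V_1(d,g).\]
For fixed $d\geq2$, define
\begin{align*}
A(h)&=2f(d-1,h)-f(d,h)-f(d-2,h),\\
\beta(h)&=2\log\mu(d,h)-\log\mu(d,h-1)-\log\mu(d,h+1).
\end{align*}
Both are non-negative by \eqref{eq_AF}.

\subsection{Curvature in the number of vertices}

\begin{lem}\label{lem_A}
There is a constant $K_1$ such that $A(h)\leq K_1/d$ for all large $d$ and all $0\leq h\leq d$.
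\end{lem}

\begin{proof}
Let $m=d+2h-2$. The three terms of $A(h)$ correspond to the sizes $m$, $m+1$ and $m-1$.

We first show that $T(m+1,h)=O(T(m,h))$. We have $V_1(0,h)=24^{-h}$ and $\eta\leq\frac1{24}$. Also $Z(x)$ has volume $F_0(x)=1$. Hence
\[\frac{V_1(d,h)}{V_1(0,h)}\leq\binom{d+h}h\,d!\,J(d,0)\leq\frac{4^d\,\pi^{(d+1)/2}}{\Gamma(\frac{d+1}2)} .\]
Since $f(\cdot,h)$ is concave, $V_1(d,h)/V_1(d-1,h)$ is at most the $d$-th root of this bound, which is $O(d^{-1/2})$. So $\mu(d,h)/\mu(d-1,h)=O(d^{-3/2})$. As $c_1(m+1)/c_1(m)=O(d^{3/2})$, the claim follows from Proposition \ref{prop_master}.

Let $a_m=T(m,h)/(6m)$ be the number of unrooted triangulations, each weighted by the inverse of its number of automorphisms. Call a vertex a \emph{tripod} if it has degree $3$ and carries no loop. Deleting a tripod merges three distinct faces into a triangle, and this is inverse to inserting a vertex in a face. In the same way, two non-adjacent tripods correspond to two distinct faces.

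Let $X$ be the number of tripods in a uniform rooted triangulation of genus $h$ and size $m+1$. A tripod has at most three neighbours, so
\[\E X=\frac{2m\,a_m}{a_{m+1}},\qquad \E[X(X-4)]\leq\frac{4m^2a_{m-1}}{a_{m+1}} .\]
Since $\E X^2\geq(\E X)^2$, we obtain
\[\frac{a_{m-1}a_{m+1}}{a_m^2}\geq1-\frac4{\E X}=1-O(1/d).\]
Finally, $f(\cdot,h)$ is the sum of $\log T$, of $-\log c_1$, of a convex term (the logarithm of a factorial) and of an affine term. The second differences of $\log c_1$ are $O(1/d)$, and the lemma follows.
\end{proof}

\subsection{Curvature in the genus}

Let $H(t)=\nu_d(\eta\geq t)$ and $\varphi=-\log H$, for $0\leq t<\frac1{24}$. Put $R(t)=\sqrt{\frac1{12}-2t}$. By Proposition \ref{prop_closed}, $R(t)\varphi'(t)$ is non-negative and non-decreasing, where $\varphi'$ is the right derivative. For $t>t'$ we have $R(t)/R(t')\leq1-12(t-t')$. Therefore
\begin{equation}\label{eq_strong}
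\varphi'(t)-\varphi'(t')\geq12\,(t-t')\,\varphi'(t)\qquad(t>t').
\end{equation}
In particular $H$ is log-concave. We use the following classical fact \cite{BMP}: if a positive random variable has a log-concave tail function, then its moment of order $\gamma$ divided by $\Gamma(\gamma+1)$ is log-concave in $\gamma\geq0$.

\begin{lem}\label{lem_beta}
There is a constant $K_2$ such that, for all $d\geq2$ and $g\geq4$,
\begin{align}
\beta(g\pm1)&\leq2\beta(g)+K_2/g^2,\label{eq_reg}\\
e^{\beta(g)}-1&\geq12\,\frac{\mu(d,g+1)}{\mu(d,g)}\Big((g+1)e^{-\beta(g+1)}-g\Big).\label{eq_gain}
\end{align}
\end{lem}

\begin{proof}
Let $\Lambda(\gamma)=\log J(d,\gamma)$. By the fact just recalled, $\Lambda''(\gamma)\leq1/\gamma$. Let $\gamma\geq1$, and let $Y$ be the centred version of $\log\eta$ under the probability measure proportional to $\eta^\gamma d\nu_d$. Then $\E e^{sY}\leq e^{s^2/\gamma}$ for $|s|\leq\gamma/2$. Taking $s=\pm\sqrt\gamma/2$ gives $\E Y^4=O(\gamma^{-2})$.

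So the fourth cumulant $\Lambda''''(\gamma)$ is $O(\gamma^{-2})$, with an absolute constant. The same is true for the fourth derivative of $\log\Gamma(\gamma+1)$. Hence $\beta(g+1)-2\beta(g)+\beta(g-1)\leq K_2/g^2$. Since $\beta\geq0$, this gives \eqref{eq_reg}.

Let $\theta,\theta'$ be independent, with density proportional to $t^{g-1}H(t)$. By \eqref{eq_strong},
\begin{align*}
\Cov(\theta,\varphi'(\theta))&=\E\big[(\theta-\theta')_+\big(\varphi'(\theta)-\varphi'(\theta')\big)\big]\\
&\geq12\,\E\big[(\theta-\theta')_+^2\,\varphi'(\theta)\big]\ \geq\ 12\,\Var(\theta)\,\E\varphi'(\theta).
\end{align*}
The last step is Chebyshev's association inequality, as both factors increase with $\theta$.

Write $\mu_h=\mu(d,h)$. We have $\int t^{h-1}H\,dt=(h-1)!\,\mu_h$ and $\int t^h\varphi'H\,dt=h!\,\mu_h$. Therefore
\[\E\varphi'(\theta)=\frac{\mu_{g-1}}{\mu_g},\quad\E[\theta\varphi'(\theta)]=g,\quad\E\theta=g\frac{\mu_{g+1}}{\mu_g},\quad\E\theta^2=g(g+1)\frac{\mu_{g+2}}{\mu_g}.\]
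Substituting these values gives \eqref{eq_gain}.
\end{proof}

\subsection{Fixed genus}

We use two known results. By \cite{Gao91}, there are constants $a,b>0$ such that, for each fixed $g$,
\begin{equation}\label{eq_gao}
T(n,g)\sim a\,b^g\,t_g\,n^{5(g-1)/2}(12\sqrt3)^n ,
\end{equation}
where the $t_g>0$ are the map asymptotics constants. By \cite{BGR},
\begin{equation}\label{eq_tg}
t_g=g^{-g/2}e^{O(g)}.
\end{equation}
By \eqref{eq_gao}, Proposition \ref{prop_master} and Stirling's formula, there is a constant $\rho>0$ such that, for each fixed $g$,
\begin{equation}\label{eq_limit}
d^{g/2}\,\frac{\mu(d,g)}{\mu(d,0)}\longrightarrow s_g:=\rho^g\,\frac{t_g}{t_0}\qquad(d\to\infty).
\end{equation}

\begin{prop}\label{prop_tg}
For all $g\geq1$, we have $t_g^2>t_{g-1}t_{g+1}$.
\end{prop}

\begin{proof}
The weak inequality follows from $\beta\geq0$ and \eqref{eq_limit}.

Under the normalized measure $\nu_d$, the variable $\sqrt d\,\eta$ has a log-concave tail function, and its moments converge to $h!\,s_h$. Along a subsequence it converges in law to a variable with these moments. The tail function $H_\infty$ of the limit is log-concave. It also satisfies $H_\infty(0^+)=1$, since $H(st)/H(0)\geq(H(t)/H(0))^s$ for $0\leq s\leq1$.

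Suppose that $s_h=c\lambda^{-h}$ for $h=g-1,g,g+1$, and let $D(t)=H_\infty(t)-ce^{-\lambda t}$. Then $\int_0^\infty t^{h-1}D\,dt=0$ for those three values of $h$, except $h=0$. By log-concavity, $\{D\geq0\}$ is an interval, possibly empty. If $g=1$, then $c=1$ and this interval starts at $0$.

So there is a non-zero polynomial $Q$ with $QD\geq0$, of degree at most $2$, and of degree at most $1$ if $g=1$. The vanishing integrals force $D=0$ almost everywhere. Then $s_h$ is geometric, which contradicts \eqref{eq_tg}.
\end{proof}

\begin{lem}\label{lem_lower}
For every $\kappa>0$ there are $g_0$ and $d_0$ such that $\beta(g)\geq\kappa/(g\sqrt d)$ for all $g\geq g_0$ and $d\geq d_0$.
\end{lem}

\begin{proof}
By \eqref{eq_tg}, the ratios $(g+1)s_{g+1}/s_g$ are unbounded. Choose $g_0\geq\max(4,8K_2)$ at which this ratio exceeds $\kappa$. By the Cauchy--Schwarz inequality, $J(d,g+1)/J(d,g)$ is non-decreasing in $g$. So by \eqref{eq_limit}, for large $d$ and all $g\geq g_0$,
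\[\frac{\mu(d,g+1)}{\mu(d,g)}\geq\frac\kappa{(g+1)\sqrt d}.\]
The same monotonicity gives $\beta(g)\leq\log2$, and hence $e^{\beta(g)}-1\leq2\beta(g)$.

If $\beta(g+1)\leq\frac1{2g+2}$, the bracket in \eqref{eq_gain} is at least $\frac12$, and the claim follows. Otherwise \eqref{eq_reg} gives
\[\beta(g)\geq\frac1{4g+4}-\frac{K_2}{2g^2}\geq\frac1{8g},\]
which is enough for $d\geq64\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
By Theorem \ref{thm_closed} we may assume $2g^2\leq d$. Then $d\to\infty$ as $n\to\infty$. Let
\[\Delta=2\log T(n,g)-\log T(n,g-1)-\log T(n,g+1).\]
Choose $\kappa$ so large that
\[10\sqrt{K_1/\kappa}+4\sqrt{K_1K_2}/\kappa<1 ,\]
and let $g_0$ be given by Lemma \ref{lem_lower}. For the finitely many $g<g_0$, we have $\Delta>0$ for large $n$, by \eqref{eq_gao} and Proposition \ref{prop_tg}. So assume $g\geq g_0$.

By Proposition \ref{prop_master},
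\[\Delta=2f(d,g)-f(d+2,g-1)-f(d-2,g+1)+\log\frac{d+g+1}{d+g}.\]
Concavity of $f$ in its first variable gives
\begin{align*}
f(d+2,g-1)&\leq f(d,g-1)+2\big(f(d,g-1)-f(d-1,g-1)\big),\\
f(d-2,g+1)&\leq f(d,g+1)-2\big(f(d,g+1)-f(d-1,g+1)\big).
\end{align*}
Put $\chi(h)=f(d,h)-f(d-1,h)-f(d,h-1)+f(d-1,h-1)$. Since
\[2f(d,h)-f(d,h-1)-f(d,h+1)=\beta(h)-\log\frac{d+h+1}{d+h},\]
we obtain
\[\Delta\geq\beta(g)+2\chi(g)+2\chi(g+1).\]

Inequality \eqref{eq_three} for $V_1$ at $j=(d,h)$ implies $(1-e^{\chi(h)})^2\leq A(h)\,\beta(h-1)$. For $h\in\{g,g+1\}$ and large $d$ the right side is at most $\frac14$, by Lemma \ref{lem_A}. Hence $\chi(h)\geq-2\sqrt{A(h)\beta(h-1)}$.

Write $\beta=\beta(g)$. Lemma \ref{lem_A} and \eqref{eq_reg} now give
\[\Delta\geq\beta-4\sqrt{\frac{K_1}d}\Big(\sqrt{2\beta+K_2/g^2}+\sqrt\beta\Big)\geq\beta-10\sqrt{\frac{K_1\beta}d}-\frac{4\sqrt{K_1K_2}}{g\sqrt d}.\]
By Lemma \ref{lem_lower} and $g\leq\sqrt d$, we have $\frac1d\leq\frac1{g\sqrt d}\leq\frac\beta\kappa$. So
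\[\Delta\geq\beta\Big(1-10\sqrt{K_1/\kappa}-4\sqrt{K_1K_2}/\kappa\Big)>0.\qedhere\]
\end{proof}

\section{Additional results}\label{sec_add}

\subsection{Fluctuations of the genus}

Theorem \ref{thm_polygon} bounds the fluctuations of the genus in the usual model with a weight per handle, uniformly in all the parameters.

\begin{cor}
Let $p\geq2$, $n\geq1$ and $z>0$. Choose a triangulation of the $p$-gon with $2n+p$ triangles with probability proportional to $z^g$. Then the law of the genus is unimodal, and $\Var(g)\leq\E\lceil d/2\rceil$.
\end{cor}

\begin{proof}
Unimodality follows from log-concavity. Let $\pi_k$ be the law of $k=\lceil d/2\rceil$. This variable differs from $-g$ by a constant, and its support is an interval starting at $0$ or $1$. Since $\frac{2k+1}{2k-1}\geq\frac{k+1}k$, Theorem \ref{thm_polygon} shows that $\lambda(k)=(k+1)\pi_{k+1}/\pi_k$ is non-increasing on the support. Hence
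\[\E[k(k-1)]=\E[k\lambda(k)]\leq\E k\;\E\lambda(k)\leq(\E k)^2 .\qedhere\]
\end{proof}

\subsection{Non-real roots}

The next statement shows that Theorem \ref{thm_large} cannot be obtained from real-rootedness.

\begin{cor}\label{cor_roots}
For all large $n$, the polynomial $\sum_gT(n,g)z^g$ has a non-real root.
\end{cor}

\begin{proof}
If all roots were real, Newton's inequalities would make $g!\,T(n,g)$ log-concave in $g$. By \eqref{eq_tg}, the sequence $g!\,t_g$ grows faster than exponentially, so it violates log-concavity at some index. By \eqref{eq_gao}, $g!\,T(n,g)$ violates it at the same index for all large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S.~Artstein-Avidan, S.~Sadovsky and R.~Sanyal. Geometric inequalities for anti-blocking bodies. \emph{Commun. Contemp. Math.}, 25, 2023.

\bibitem{BMP} R.~E. Barlow, A.~W. Marshall and F.~Proschan. Properties of probability distributions with monotone hazard rate. \emph{Ann. Math. Statist.}, 34:375--389, 1963.

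\bibitem{BGR} E.~A. Bender, Z.~Gao and L.~B. Richmond. The map asymptotics constant $t_g$. \emph{Electron. J. Combin.}, 15:R51, 2008.

\bibitem{BL} T.~Budzinski and B.~Louf. Local limits of uniform triangulations in high genus. \emph{Invent. Math.}, 223:1--47, 2021.

\bibitem{Bur} A.~Buryak. Double ramification cycles and the $n$-point function for the moduli space of curves. \emph{Mosc. Math. J.}, 17:1--13, 2017.

\bibitem{CC} S.~R. Carrell and G.~Chapuy. Simple recurrence formulas to count maps on orientable surfaces. \emph{J. Combin. Theory Ser. A}, 133:58--75, 2015.

\bibitem{CY} Y.~Chen and Y.~Yang. Density of zeros of genus polynomials in the complex plane. arXiv:2612.07021.

\bibitem{FW} H.~Fu and S.~Wang. Log-concavity of conic intrinsic volumes. arXiv:2607.17278.

\bibitem{Gao91} Z.~Gao. The number of rooted triangular maps on a surface. \emph{J. Combin. Theory Ser. B}, 52:236--249, 1991.

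\bibitem{Gao22} Z.~Gao. The genus distribution of cubic graphs and asymptotic number of rooted cubic maps with high genus. arXiv:2208.04801.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson. The KP hierarchy, branched covers, and triangulations. \emph{Adv. Math.}, 219:932--951, 2008.

\bibitem{GRT} J.~L. Gross, D.~P. Robbins and T.~W. Tucker. Genus distributions for bouquets of circles. \emph{J. Combin. Theory Ser. B}, 47:292--306, 1989.

\bibitem{Kon} M.~Kontsevich. Intersection theory on the moduli space of curves and the matrix Airy function. \emph{Comm. Math. Phys.}, 147:1--23, 1992.

\bibitem{LX} K.~Liu and H.~Xu. The $n$-point functions for intersection numbers on moduli spaces of curves. \emph{Adv. Theor. Math. Phys.}, 15:1201--1236, 2011.

\bibitem{Louf} B.~Louf. Simple formulas for constellations and bipartite maps with prescribed degrees. arXiv:1904.05371.

\bibitem{Mohar} B.~Mohar. Strong log-convexity of genus sequences. arXiv:2405.10854.

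\bibitem{Ok} A.~Okounkov. Generating functions for intersection numbers on moduli spaces of curves. \emph{Int. Math. Res. Not.}, 2002(18):933--957, 2002.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{Stahl} S.~Stahl. On the zeros of some genus polynomials. \emph{Canad. J. Math.}, 49:617--640, 1997.

\bibitem{Stanley} R.~P. Stanley. Two combinatorial applications of the Aleksandrov--Fenchel inequalities. \emph{J. Combin. Theory Ser. A}, 31:56--65, 1981.

\bibitem{Wit} E.~Witten. Two-dimensional gravity and intersection theory on moduli space. \emph{Surveys in Differential Geometry}, 1:243--310, 1991.

\end{thebibliography}

\end{document}
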